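\documentclass{amsart}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand\leg[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\newcommand\qbin[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\allowdisplaybreaks

\begin{document}

\title[Garvan's mock theta function identities]
{An elementary proof of Garvan's fifth and seventh order
mock theta function identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 33D15; Secondary 11B65, 11F27}
\keywords{Mock theta functions, Hecke-Rogers double sums,
Gaussian polynomials, pentagonal numbers}

\begin{abstract}
Garvan found Hecke-Rogers double sums for Ramanujan's fifth order mock
theta functions $\chi_0(q)$, $\chi_1(q)$ and for the three functions of
seventh order. We derive all five identities together from one telescoping
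sum and the $q$-Pascal rule. No summation or transformation formula for
$q$-series is assumed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Ramanujan defined his mock theta functions by Eulerian series, from which
their modular behaviour is hard to see. Andrews \cite{An86} converted eight
of the ten fifth order functions, and the three seventh order functions,
into indefinite theta series of Hecke-Rogers type. Zwegers \cite{Zw-thesis}
used these series to find the transformation laws. For the two remaining
fifth order functions, Zwegers \cite{Zw09} obtained triple sums and Zagier
\cite{Za09} announced double sums. Garvan \cite{Ga19} then proved double sum
identities for these two functions, together with new ones for the seventh
order functions. Our purpose is to give a short proof of Garvan's identities
from first principles. In Section \ref{sec:compare} we compare it with his
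proof, which is the only earlier one known to us.

We write $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$ and $(q)_n=(q;q)_n$ for
$0\le n\le\infty$, and we put $1/(q)_n=0$ for $n<0$. The Gaussian polynomials
are
$$
\qbin{L}{i}=\frac{(q)_L}{(q)_i(q)_{L-i}}\qquad(L\ge0,\ i\in\Z).
$$
We let $\leg{\cdot}{3}$ be the Legendre symbol, and we set $\sgn(m)=1$ for
$m\ge0$ and $\sgn(m)=-1$ for $m<0$. We work with formal power series in $q$.
The series in the two theorems below converge for $|q|<1$, so the identities
also hold analytically.

The two fifth order functions are
$$
\chi_0(q)=\sum_{n=0}^\infty\frac{q^n}{(q^{n+1};q)_n},\qquad
\chi_1(q)=\sum_{n=0}^\infty\frac{q^n}{(q^{n+1};q)_{n+1}}.
$$

\begin{thm}[Garvan {\cite[Theorem 1.1]{Ga19}}]
\label{thm:five}
\begin{align}
&(q)_\infty(\chi_0(q)-2)\label{eq:chi0}\\
&=\sum_{j=0}^\infty\sum_{-j\le3m\le j}
\sgn(m)(-1)^{m+j+1}q^{j(3j+1)/2-m(15m+1)/2}(1-q^{2j+1})\nonumber\\
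&+\sum_{j=1}^\infty\sum_{-j-1\le3m\le j-1}
\sgn(m)(-1)^{m+j+1}q^{j(3j+1)/2-m(15m+11)/2-1}(1-q^{2j+1}),\nonumber\\
&(q)_\infty\chi_1(q)\label{eq:chi1}\\
&=\sum_{j=1}^\infty\sum_{-j\le3m\le j-1}
\sgn(m)(-1)^{m+j+1}q^{j(3j-1)/2-m(15m+7)/2-1}(1+q^j)\nonumber\\
&+\sum_{j=1}^\infty\sum_{-j-1\le3m\le j-2}
\sgn(m)(-1)^{m+j+1}q^{j(3j-1)/2-m(15m+13)/2-2}(1+q^j).\nonumber
\end{align}
\end{thm}

\textit{Idea of Proof}.
For fixed $m$, each sum over $j$ is a monomial times a tail of Euler's series
$1-q-q^2+q^5+q^7-\cdots$. A telescoping sum writes the $r$th tail in terms of
the polynomials $\qbin{2n+1}{n-r}$. The two double sums in an identity are two
residue classes mod $3$ of a single sum over $r\in\Z$. For fixed $n$ this sum
over $r$ is finite, and the $q$-Pascal rule evaluates it. What remains is
Ramanujan's sum over $n$.

The same calculation covers the seventh order functions
\begin{gather*}
\F_0(q)=\sum_{n=0}^\infty\frac{q^{n^2}}{(q^{n+1};q)_n},\qquad
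\F_1(q)=\sum_{n=1}^\infty\frac{q^{n^2}}{(q^{n};q)_n},\\
\F_2(q)=\sum_{n=0}^\infty\frac{q^{n^2+n}}{(q^{n+1};q)_{n+1}}.
\end{gather*}

\begin{thm}[Garvan {\cite[Theorem 1.2]{Ga19}}]
\label{thm:seven}
\begin{align}
&(q)_\infty\F_0(q)\label{eq:F0}\\
&=\sum_{j=1}^\infty\sum_{-j\le3m\le j-1}
\sgn(m)(-1)^{m+j+1}q^{j(3j-1)/2-m(21m+13)/2-1}\nonumber\\
&\hspace{5cm}\times(1+q^j)(1-q^{6m+1}),\nonumber\\
&(q)_\infty\F_1(q)\label{eq:F1}\\
&=\sum_{j=1}^\infty\sum_{-j\le3m\le j-1}
\sgn(m)(-1)^{m+j+1}q^{j(3j-1)/2-m(21m+5)/2}(1+q^j)\nonumber\\
&+\sum_{j=2}^\infty\sum_{-j-1\le3m\le j-2}
\sgn(m)(-1)^{m+j+1}q^{j(3j-1)/2-m(21m+19)/2-2}(1+q^j),\nonumber\\
&(q)_\infty\F_2(q)\label{eq:F2}\\
&=\sum_{j=1}^\infty\sum_{-j\le3m\le j-1}
\sgn(m)(-1)^{m+j+1}q^{j(3j-1)/2-m(21m+11)/2-1}(1+q^j)\nonumber\\
&+\sum_{j=2}^\infty\sum_{-j-1\le3m\le j-2}
\sgn(m)(-1)^{m+j+1}q^{j(3j-1)/2-m(21m+17)/2-2}(1+q^j).\nonumber
\end{align}
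\end{thm}

In Section \ref{sec:tails} we prove one formula, \eqref{eq:master}, for all
five functions. Sections \ref{sec:five} and \ref{sec:seven} rewrite it in the
forms stated above.

\section{Pentagonal Tails and Gaussian Polynomials}
\label{sec:tails}

For $r\in\Z$ define
\begin{equation}
\label{eq:T}
T_r=\sgn(r)\sum_{j>|r+1/2|}(-1)^{r+j+1}q^{j(3j-1)/2}(1+q^j).
\end{equation}
The condition on $j$ is equivalent to $-j\le r\le j-1$. Note that
$T_{-1-r}=T_r$.

\begin{thm}
\label{thm:tail}
For every $r\in\Z$,
\begin{equation}
\label{eq:tail}
T_r=q^{3r(r+1)/2}(q)_\infty
\sum_{n=0}^\infty\frac{q^{n+1}}{(q^{n+1};q)_{n+1}}\qbin{2n+1}{n-r}.
\end{equation}
\end{thm}

\begin{rem}
This statement is equivalent to Garvan's conjugate Bailey pair
\cite[Theorem 2.4]{Ga19}, which, as he points out, also follows from work of
Lovejoy \cite{Lo12}. We show that it is a telescoping sum.
\end{rem}

\begin{proof}
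Call the right side $h_r$. Since $h_{-1-r}=h_r$, we may assume $r\ge0$. Put
$x=q^{r+1}$, $y=q^{n+1}$ and
$$
t_n(r)=\frac{q^{n+1}(q)_n}{(q)_{n-r}(q)_{n+r+1}},\qquad
u_n=\frac{(q)_n}{(q)_{n-r-1}(q)_{n+r+1}},
$$
so that $t_n(r)$ is the summand in \eqref{eq:tail}. We have
$$
y(1-xy)+x^3y(1-y/x)=x(1+x)\bigl\{(1-y)-(1-xy)(1-y/x)\bigr\},
$$
because both sides equal $y(1+x)(1-x+x^2-xy)$. Multiplication by
$(q)_n/\bigl((q)_{n-r}(q)_{n+r+2}\bigr)$ turns this into
\begin{equation}
\label{eq:tel}
t_n(r)+x^3t_n(r+1)=x(1+x)(u_{n+1}-u_n).
\end{equation}
Sum over $n\ge0$, using $u_0=0$ and $u_n\to1/(q)_\infty$, and multiply by
$q^{3r(r+1)/2}(q)_\infty$. With $j=r+1$ the result is
$$
h_{j-1}+h_j=q^{j(3j-1)/2}(1+q^j)\qquad(j\ge1).
$$
Since $h_j\to0$, the alternating sum of these equations over $j>r$ gives
$h_r=T_r$.
\end{proof}

For $r=0$ the summand is $1/(q)_{n+1}-1/(q)_n$, so $T_0=1-(q)_\infty$. Thus we
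have also proved Euler's pentagonal number theorem
\begin{equation}
\label{eq:euler}
(q)_\infty=\sum_{j\in\Z}P(j),\qquad P(j)=(-1)^jq^{j(3j-1)/2}.
\end{equation}

The next two theorems refer to the following table.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c}
 & G(q) & b_n & \psi(r) & e(r) & Q(r)\\ \hline
1&\chi_0(q)-1 & q^n & \leg{1+r}{3} & r(2r+4)/3 & r(5r+1)/6\\
2&q\chi_1(q) & 1 & \leg{1+r}{3} & r(2r+1)/3 & r(5r+7)/6\\
3&q\F_0(q) & q^{n^2-n}(1-q^{2n+1}) & \leg{1-r}{3} & r(r-2)/3 & r(7r+13)/6\\
4&\F_1(q) & q^{n^2+n} & \leg{1+r}{3} & r(r+2)/3 & r(7r+5)/6\\
5&q\F_2(q) & q^{n^2} & \leg{1+r}{3} & r(r-1)/3 & r(7r+11)/6
\end{array}
$$
In each row $e(r)+Q(r)=3r(r+1)/2$, and $e(r)$ is a nonnegative integer
whenever $\psi(r)\ne0$.

\begin{thm}
\label{thm:finite}
For each row of the table and every $n\ge0$,
\begin{equation}
\label{eq:finite}
\sum_{r\in\Z}\psi(r)q^{e(r)}\qbin{2n+1}{n-r}=b_n.
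\end{equation}
\end{thm}

\begin{rem}
These evaluations are bilateral forms of the group A Bailey pairs of Rogers
\cite{Ro17} and Slater \cite{Sl51}. We obtain all five from one recurrence.
\end{rem}

\begin{proof}
We work with Laurent polynomials in $q^{1/12}$. For integers $t$, $k$ and
$L\ge0$ let
$$
w(t)=\leg{t}{3}q^{t^2/12},\qquad
S_L(k)=\sum_{i=0}^L w(k+2i-L)\qbin{L}{i}.
$$
Since $w$ is odd, the substitution $i\mapsto L-i$ gives $S_L(-k)=-S_L(k)$. In
particular $S_L(0)=0$. The $q$-Pascal rule
$\qbin{L+1}{i}=\qbin{L}{i-1}+q^i\qbin{L}{i}$ and the relation
$w(t)=q^{-(2t+3)/4}w(t+3)$ give
\begin{equation}
\label{eq:rec}
S_{L+1}(k)=S_L(k+1)+q^{(2L-2k-1)/4}S_L(k+2).
\end{equation}
For $k=-1$ this reads $S_{L+1}(1)=-q^{(2L+1)/4}S_L(1)$, which determines
$S_L(1)$ from $S_0(1)=q^{1/12}$. Then $k=0$ determines $S_L(2)$, and $k=1$
determines $S_L(3)$:
\begin{align*}
S_L(1)&=(-1)^Lq^{L^2/4+1/12},\\
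S_L(2)&=(-1)^{L+1}q^{(L-1)^2/4+1/12},\\
S_L(3)&=(-1)^Lq^{(L-2)^2/4+1/12}(1-q^L).
\end{align*}
Now $S_{2n+1}(k)=\sum_r w(k-2r-1)\qbin{2n+1}{n-r}$. Hence the left sides of
\eqref{eq:finite} in rows 3, 4 and 5 are respectively
$$
-q^{-1/3}S_{2n+1}(3),\qquad q^{-1/3}S_{2n+1}(-1),\qquad q^{-1/12}S_{2n+1}(2),
$$
and these have the stated values.

Finally, replacing $q$ by $1/q$ multiplies $\qbin{2n+1}{n-r}$ by
$q^{r^2+r-n^2-n}$. So \eqref{eq:finite} remains true when $e(r)$ is replaced by
$r^2+r-e(r)$ and $b_n(q)$ by $q^{n^2+n}b_n(1/q)$. This turns row 5 into row 1
and row 4 into row 2.
\end{proof}

\begin{thm}
\label{thm:master}
For each row of the table,
\begin{equation}
\label{eq:master}
(q)_\infty G(q)=\sum_{r\in\Z}\psi(r)q^{-Q(r)}T_r.
\end{equation}
\end{thm}

\begin{proof}
Insert \eqref{eq:tail} in the right side and sum first over $r$. This is
allowed because each $n$ contributes finitely many terms, all divisible by
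$q^{n+1}$. By \eqref{eq:finite} we get
$$
\sum_{r\in\Z}\psi(r)q^{-Q(r)}T_r
=(q)_\infty\sum_{n=0}^\infty\frac{q^{n+1}b_n}{(q^{n+1};q)_{n+1}}.
$$
In rows 2--5 the last sum is $G(q)$ by definition. In row 1 it is a series for
$\chi_0(q)-1$ that appears in Watson's paper \cite[p.278]{Wa37}, and which we
verify as follows. Put $c_n=1/(q^{n+1};q)_n$ and $d_n=1/(q^{n+1};q)_{n+1}$. Then
$c_n=(1-q^{2n+1})d_n$ and $d_n=(1+q^{n+1})c_{n+1}$, so
$$
q^{2n+1}d_n=q^{n+1}c_{n+1}+(c_{n+1}-c_n).
$$
As $c_0=1$ and $c_n\to1$, the sum of the right side over $n\ge0$ is
$\chi_0(q)-1$.
\end{proof}

\section{Proof of Theorem \ref{thm:five}}
\label{sec:five}

Since $\sgn(3m)=\sgn(3m+1)=\sgn(m)$, the definition \eqref{eq:T} says that
\begin{align}
T_{3m}&=\sum_{j:\ -j\le3m\le j-1}
\sgn(m)(-1)^{m+j+1}q^{j(3j-1)/2}(1+q^j),\label{eq:T0}\\
-T_{3m+1}&=\sum_{j:\ -j-1\le3m\le j-2}
\sgn(m)(-1)^{m+j+1}q^{j(3j-1)/2}(1+q^j).\label{eq:T1}
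\end{align}
The conditions force $j\ge1$ in \eqref{eq:T0} and $j\ge2$ in \eqref{eq:T1}.
When $T_r$ is expanded in \eqref{eq:master}, the terms may be summed in any
order. Indeed, if $-j\le r\le j-1$ and $\psi(r)\neq0$, then
$Q(r)\le3r(r+1)/2\le3j(j-1)/2$, so the term indexed by $(j,r)$ is divisible
by $q^j$.

In row 2 of \eqref{eq:master} take $r=3m$ and $r=-3m-2$. As
$T_{-3m-2}=T_{3m+1}$, we obtain
$$
q(q)_\infty\chi_1(q)=\sum_{m\in\Z}
\left(q^{-m(15m+7)/2}T_{3m}-q^{-m(15m+13)/2-1}T_{3m+1}\right).
$$
By \eqref{eq:T0} and \eqref{eq:T1} this is \eqref{eq:chi1}.

In \eqref{eq:chi0} Euler's series is cut at a neighbouring place. Let
$$
T_r^*=\sgn(r)\sum_{j\ge|r|}(-1)^{r+j+1}q^{j(3j+1)/2}(1-q^{2j+1}).
$$
Taking $r=3m$ and $r=3m+1$ shows that the right side of \eqref{eq:chi0} is
$$
R=\sum_{r\in\Z}\leg{1+r}{3}q^{-r(5r+1)/6}T_r^*.
$$
Apart from the factor $\sgn(r)(-1)^{r+1}$, the $j$th terms of $T_r$ and $T_r^*$
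are $P(j)+P(-j)$ and $P(-j)+P(j+1)$. The two sums therefore contain the same
terms $P(i)$, except that $P(-r)$ occurs only in $T_r^*$ if $r\ge0$, and only
in $T_r$ if $r<0$. In both cases $T_r^*=T_r-q^{r(3r+1)/2}$. Row 1 of
\eqref{eq:master} now gives
$$
R=(q)_\infty(\chi_0(q)-1)-\sum_{r\in\Z}\leg{1+r}{3}q^{r(2r+1)/3}.
$$
The terms $r=3m$ and $r=3m+1$ of the last sum are $P(-2m)$ and $P(2m+1)$, so
this sum is $(q)_\infty$ by \eqref{eq:euler}. This proves \eqref{eq:chi0}.
\qed

\section{Proof of Theorem \ref{thm:seven}}
\label{sec:seven}

In \eqref{eq:master} take $r=3m$ together with $r=-3m-1$ in row 3, with
$r=3m+1$ in row 4, and with $r=-3m-2$ in row 5. Using $T_{-1-r}=T_r$ we obtain
\begin{align*}
q(q)_\infty\F_0(q)&=\sum_{m\in\Z}q^{-m(21m+13)/2}(1-q^{6m+1})T_{3m},\\
(q)_\infty\F_1(q)&=\sum_{m\in\Z}
\left(q^{-m(21m+5)/2}T_{3m}-q^{-m(21m+19)/2-2}T_{3m+1}\right),\\
q(q)_\infty\F_2(q)&=\sum_{m\in\Z}
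\left(q^{-m(21m+11)/2}T_{3m}-q^{-m(21m+17)/2-1}T_{3m+1}\right).
\end{align*}
By \eqref{eq:T0} and \eqref{eq:T1} these are \eqref{eq:F0}, \eqref{eq:F1} and
\eqref{eq:F2}.
\qed

\section{Garvan's Proof and Related Results}
\label{sec:compare}

The plan of combining pentagonal tails with the group A identities is
Garvan's, and the interchange of sums in Theorem \ref{thm:master} plays the
role that the Bailey transform \cite{Ba48} plays in his paper. The present
proof is simpler in three respects.

\begin{enumerate}
\item
Garvan obtains \eqref{eq:tail} from Heine's ${}_2\phi_1$ transformation and a
two-variable refinement of the pentagonal number theorem
\cite[Ex.10, p.29]{An-book}. Both are replaced here by \eqref{eq:tel}, which
is checked by expanding a polynomial in $x$ and $y$.
\item
He quotes the pairs A(4), A(2), A(8) and A(6) from Slater \cite{Sl51}, whose
proofs rest on Bailey's ${}_6\psi_6$ summation. From another of her formulas he
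builds a variant of A(7), found earlier by Warnaar \cite{Wa03}. These are rows
1, 2, 4, 5 and 3 of \eqref{eq:finite}, with the terms $r$ and $-1-r$ combined.
Here all five come from \eqref{eq:rec} at $k=-1,0,1$, and the variant needs no
separate construction.
\item
He makes five separate calculations, each producing four one-sided double sums
that must be joined in pairs. Keeping $r$ bilateral throughout leaves the
single calculation in Theorem \ref{thm:master}.
\end{enumerate}
The two other results that he quotes, Euler's theorem and the second series
for $\chi_0(q)$, are also proved in Section \ref{sec:tails}.

The techniques we use are familiar ones. Equation \eqref{eq:tel} is an instance
of creative telescoping \cite{Ze91}. Proving a polynomial form of Euler's
theorem by the $q$-Pascal rule goes back to Schur \cite{Sc17}. Cigler
\cite{Ci06} studies a different finite pentagonal sum with an auxiliary
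parameter like our $k$, and sums of Gaussian polynomials weighted by
$\leg{\cdot}{3}$ appear in the work of Berkovich \cite{Be23}. The substitution
$q\mapsto1/q$ is Andrews's duality for Bailey pairs \cite{An84}.

\section{Concluding Remarks}
\label{sec:conclude}

Because the argument telescopes, it applies equally to partial sums. Let
$N\ge1$, and sum \eqref{eq:tel} over $0\le n<N$ only. The limit $1/(q)_\infty$
is then replaced by $u_N=(q)_N/\bigl((q)_{N-j}(q)_{N+j}\bigr)$, where $j=r+1$.
The remaining steps are unchanged, and for each row of the table they give
\begin{align*}
\sum_{n=0}^{N-1}\frac{q^{n+1}b_n}{(q^{n+1};q)_{n+1}}
&=\sum_{j=1}^N\frac{(q)_N\,q^{j(3j-1)/2}(1+q^j)}{(q)_{N-j}(q)_{N+j}}\\
&\qquad\times\sum_{r=-j}^{j-1}\sgn(r)(-1)^{r+j+1}\psi(r)q^{-Q(r)}.
\end{align*}
Thus \eqref{eq:master} is the limit as $N\to\infty$ of an identity between
rational functions.

\end{document}
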